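\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{fed}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Aff}{Aff}

\begin{document}
\title{Real uniruled Liouville domains: two criteria and a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frauenfelder and van Koert obtained invariant finite energy planes in a real Liouville domain from an odd Gromov--Witten invariant of an ambient real manifold with a distinguished hypersurface. We extend their criterion, with no hypersurface and with arbitrary equivariant constraints, and prove a second criterion that needs no ambient involution. For projective manifolds of dimension $n$ covered by lines of Chern number $c$ we determine when the parity and symmetry assumptions can be dropped. If $c\ge n$, the only obstruction is a closed component of the real locus. For every $2\le c<n$ there is a counterexample.
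\end{abstract}
\maketitle

\section{Introduction}

Let $(W,\lambda)$ be a connected Liouville domain of dimension $2n$ and let $\varrho$ be an involution of $W$ with $\varrho^*\lambda=-\lambda$. As in \cite{FK}, we call $(W,\lambda,\varrho)$ a {\bf real Liouville domain}. The involution reverses the Reeb flow on $\partial W$, and a periodic orbit $x$ is {\bf symmetric} if $x(-\tau)=\varrho x(\tau)$. Brake orbits and the symmetric orbits of the restricted three body problem are of this kind. The involution extends to the completion $V$ of $W$, and a map $w\colon\C\to V$ is {\bf invariant} if $w(\bar z)=\varrho w(z)$. We say that $w$ passes {\bf through} $p$ if $w(0)=p$.

\begin{fed}
The domain $W$ is {\bf $\kappa$-real uniruled} if, for each anti-invariant SFT-like almost complex structure on $V$ and each $p\in\Fix(\varrho)\subset V$, an invariant finite energy plane of energy at most $\kappa$ passes through $p$.
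\end{fed}

If $\Fix(\varrho)\neq\emptyset$, such a domain has a symmetric periodic orbit of period at most $\kappa$ on its boundary. The notion, with $\kappa=1$, is due to Frauenfelder and van Koert \cite{FK}, who adapted an idea of McLean \cite{McL}. They prove that $W$ is $1$-real uniruled under the following assumptions. The domain satisfies $b_1(W)=0$ and embeds equivariantly into $M\setminus\Sigma$, where $(M,\omega,\rho)$ is a closed real symplectic manifold and $\Sigma$ is an invariant symplectic hypersurface dual to $[\omega]$. Moreover, there are a class $A$ with $A\circ\Sigma=1$ and $\rho_*A=-A$, and an invariant submanifold $S\subset\Sigma$, such that $GW_A(\pt,[S])$ is odd. They call this configuration a {\bf Christmas tree}.

Our first step is to replace the hypersurface and the condition on $b_1$ by one weaker assumption. Throughout, $(M,\omega)$ is closed and connected.

\begin{fed}
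A codimension zero symplectic embedding $(W,d\lambda)\subset(M,\omega)$ is {\bf integral} if every disk $v\colon(D,\partial D)\to(M,W)$ has integer {\bf relative area}
$\int_D v^*\omega-\int_{\partial D}v^*\lambda$.
\end{fed}

A class in $H^*(M;\Z_2)$ is {\bf equivariant} for an involution $\rho$ if it extends to the Borel construction $M\times_{\Z_2}S^\infty$. Examples are the duals of invariant closed submanifolds and the Stiefel--Whitney classes of $M$. If $M$ and $\Fix(\rho)$ have the same total $\Z_2$-Betti number, every class is equivariant \cite[Chapter VII]{Bre}.

\begin{thm}\label{A}
Let $W\subset M$ be an integral embedding of a real Liouville domain, and suppose that $\varrho$ extends to an anti-symplectic involution $\rho$ of $M$. Assume that
$$GW_A(\pt,a_1,\dots,a_k)\neq0\in\Z_2$$
for a class $A$ with $\omega(A)=1$ and $\rho_*A=-A$, and for equivariant classes $a_1,\dots,a_k$, $k\ge0$. Then $W$ is $1$-real uniruled.
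\end{thm}

By Lemma~\ref{integral}, this contains the theorem of \cite{FK}. Integrality cannot be omitted, and it is not enough that the $a_i$ are invariant; see Remark~\ref{needed}.

In the second criterion $\varrho$ need not extend to $M$. Let $L$ be a component of $\Fix(\varrho)\subset W$ and $\widehat L\subset V$ its completion. Write $GW_{A,L}$ for the sum of the invariants $GW_{A'}$ over all $A'$ with the same image as $A$ in $H_2(M,L;\Z)$. Cohomology has coefficients in $\Z_2$; if $L$ is spin, $\Q$ may be used instead.

\begin{thm}\label{B}
Let $W\subset M$ be an integral embedding of a real Liouville domain, and let $\omega(A)=1$. Assume that there are classes $a_i,e_1,\dots,e_k\in H^*(M,L)$, $k\ge0$, and $b_i\in H^{>0}(M)$ with
\begin{equation}\label{relation}
\sum_i a_i\cup b_i=0\in H^*(M,L),\qquad
\sum_i GW_{A,L}(\pt,a_i,b_i,e_1,\dots,e_k)\neq0 .
\end{equation}
Then, for each anti-invariant SFT-like almost complex structure, an invariant finite energy plane of energy at most $2$ passes through every point of $\widehat L$.
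\end{thm}

Finite energy planes are proper, so a closed component of $\Fix(\varrho)$ obstructs real uniruledness. One would like this to be the only obstruction as soon as some invariant $GW_A(\pt,\dots)$ with $\omega(A)=1$ is nonzero, with no assumption on parity or on ambient symmetry. Such a class has $c_1(A)\ge2$. For projective $M$ we decide the question for all values of $n$ and $c_1(A)$.

\begin{thm}\label{C}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] Let $(M,\omega)$ be a projective manifold of complex dimension $n$ with integral K\"ahler class. Suppose that it contains a holomorphic sphere whose class satisfies $\omega(A)=1$ and $c_1(A)\ge n$. Let $W\subset M$ be an integral embedding of a real Liouville domain, with an arbitrary involution $\varrho$. If $\Fix(\varrho)$ has no closed component, then $W$ is $2$-real uniruled. Otherwise it is not $\kappa$-real uniruled for any $\kappa$. The constant $2$ is optimal for every $n$.
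\item[(ii)] For each $c$ with $2\le c\le n-1$ there is a real Liouville domain $W$ with $b_1(W)=0$, inside a real projective manifold of complex dimension $n$, with the following properties. All conditions for a Christmas tree hold, with $c_1(A)=c$, except that $GW_A(\pt,[S])=2^{\,n-c+1}$ is even. The set $\Fix(\varrho)$ is nonempty and has no closed component. Yet $W$ is not $\kappa$-real uniruled for any $\kappa$.
\end{enumerate}
\end{thm}

Thus the parity assumption of \cite{FK} cannot be weakened to non-vanishing in any dimension $2n\ge6$, even when every real component reaches the boundary. On the other hand, their main example, the quadric, needs no assumption on the involution beyond the obvious one. More generally we have the following.

\begin{cor}\label{cross}
Let $K$ be $S^n$ with $n\ge2$, $\CP^m$ or $\mathbb{HP}^m$. Suppose that a real Liouville domain has an exact codimension zero symplectic embedding into $T^*K$, not necessarily compatible with any involution. Then it is $\kappa$-real uniruled for some $\kappa$ if and only if $\Fix(\varrho)$ has no closed component.
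\end{cor}

We do not know whether Theorem~\ref{C}(i) has an analogue for all non-projective $M$. For those we only have Theorems~\ref{A} and~\ref{B}.

Let us indicate the relation to other work. Symmetric orbits have been studied with wrapped Floer homology by Kim, Kim and Kwon \cite{KKK}. They correspond to Reeb chords of $\Fix(\varrho)\cap\partial W$. For cosphere bundles of the manifolds in Corollary~\ref{cross}, chords are known to exist for all closed Legendrians by the work of Bro\'ci\'c and Cant \cite{BrC} and of Shelukhin \cite{Sh}. Our results concern the planes through each real point, which these papers do not construct. The use of the vanishing of $H^n(L)$ in Section~\ref{examples} has a parallel in \cite{BrC}. The cobordism behind Theorem~\ref{B} is the one that Biran and Cornea \cite{BC1,BC2} use to make the quantum homology of a closed Lagrangian a module over that of $M$. We apply it at a single point of a Lagrangian with boundary. The plan of cutting a real curve down to a disk and stretching is taken from \cite{FK}. Their equivariant transversality is replaced here by an argument of Borsuk--Ulam type.

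\section{Definitions and basic notions}\label{definitions}

Put $\alpha=\lambda|_{\partial W}$. The Liouville flow $\varphi^t$ commutes with $\varrho$ and gives an embedding $\R\times\partial W\subset V$ on which $\lambda=e^t\alpha$. We write $W_T=\varphi^T(W)$ for $T\in\R$. The set $\Fix(\varrho)$ is Lagrangian, and $\lambda$ vanishes on it.

All almost complex structures are compatible with the symplectic form. Such a $J$ is {\bf SFT-like} on $I\times\partial W$ if there it is independent of $t$, preserves $\ker\alpha$, and sends $\partial_t$ to the Reeb field. In particular $\alpha=-dt\circ J$. On $V$ this is required for $I=[0,\infty)$. We call $J$ {\bf anti-invariant} if $\varrho^*J=-J$. Anti-invariant structures can be extended from invariant closed subdomains, by extending and averaging the associated metric.

For a smooth nondecreasing $\phi\colon[0,\infty)\to[0,1]$, let $\lambda_\phi$ equal $\phi(0)\lambda$ on $W$ and $\phi(t)\alpha$ on the end. The {\bf energy} of a $J$-holomorphic map $w$ is
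$$E(w)=\sup_\phi\int w^*d\lambda_\phi .$$
The integrand is nonnegative. A {\bf finite energy plane} is a holomorphic map $w\colon\C\to V$ with $0<E(w)<\infty$. By \cite{Ho,HWZ}, such a plane is proper, and for some sequence $R_j\to\infty$ the projections to $\partial W$ of the loops $w(R_je^{2\pi i\tau})$ converge to a Reeb orbit of period $E(w)$. If $w$ is invariant, then $w(\R)$ lies in one component $\widehat L$ of $\Fix(\varrho)$, which must therefore be noncompact. The upper half of the orbit is then a Reeb chord from $\partial L$ to $\partial L$ of length $E(w)/2$, and it is trivial in $\pi_1(V,\widehat L)$.

If $M$ admits an integral embedding, then $\omega(\pi_2(M))\subset\Z$. So holomorphic spheres of area one are simple, and sequences of them converge after reparametrization and passing to a subsequence. For $\omega(A)=1$ and $p\in M$ put
$$\mathcal M_k(J)=\{u\colon\CP^1\to M \text{ $J$-holomorphic}:\ [u]=A,\ u(\infty)=p\}\times_{\Aff(\C)}(\CP^1)^k .$$
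For generic $J$ this is a closed oriented manifold of dimension $2c_1(A)-4+2k$, and
$$GW_A(\pt,a_1,\dots,a_k)=\langle \ev_1^*a_1\cup\dots\cup\ev_k^*a_k,[\mathcal M_k(J)]\rangle$$
is the Gromov--Witten invariant of \cite{MS}. No semipositivity is needed. Relative classes are inserted through their images in $H^*(M)$.

\section{Examples and counterexamples}\label{examples}

In this section we deduce Theorem~\ref{C} and Corollary~\ref{cross} from Theorem~\ref{B} and Corollary~\ref{subdomain}. Those two results are proved independently in Sections~\ref{curves} and~\ref{proof}.

\begin{lemma}\label{integral}
An embedding $W\subset M$ is integral in each of the following cases.
\begin{enumerate}
\item $b_1(W)=0$, and $W$ is disjoint from a hypersurface $\Sigma$ dual to $[\omega]$.
\item $\omega(\pi_2(M))\subset\Z$, and $\pi_1(W)\to\pi_1(M)$ is injective.
\item It is the composition of an exact embedding and an integral one.
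\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), relative area and intersection with $\Sigma$ define two lifts of $[\omega]$ to $H^2(M,W;\R)$. They agree since $H^1(W;\R)=0$. In case (2), the boundary of a disk can be capped off in $W$, and the relative area equals the area of the resulting sphere. In case (3), the two Liouville forms have the same integrals over loops.
\end{proof}

\subsection{Manifolds with a quantum relation}
If $L$ is connected and $\partial L\neq\emptyset$, then $H^j(L)=0$ for $j\ge n$. Hence
\begin{equation}\label{lift}
H^j(M,L)\to H^j(M)\ \text{ is surjective for $j\ge n$ and bijective for $j>n$.}
\end{equation}

\begin{lemma}\label{relationlemma}
Condition \eqref{relation} can be satisfied over $\Z_2$, for every integral embedding and every component $L$ with $\partial L\ne\emptyset$, if $M$ is one of the following:
\begin{enumerate}
\item $\CP^n$, $\CP^m\times\CP^m$ or $Gr(2,N)$ with $N\ge4$, where lines have area one;
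\item a smooth quadric $Q^n$, $n\ge2$, where lines have area one;
\item a scroll $\mathbb P(E)$ over a smooth curve, where $E$ is ample of rank $n\ge2$ and $[\omega]=c_1(\mathcal O(1))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $a\in H^{\ge n}(M)$ and $b\in H^{>0}(M)$ satisfy $a\cup b=0$, and that the sum of $GW_A(\pt,a,b)$ over all classes of area one is odd. By \eqref{lift} we can lift $a$ to $H^*(M,L)$, and the product with $b$ still vanishes. Some $GW_{A,L}(\pt,a,b)$ is odd, so \eqref{relation} holds.

On a homogeneous manifold all spheres are regular, and general translates of cycles are transverse to the evaluation maps. It is then enough to find two disjoint subvarieties, the first of real codimension at least $n$, such that exactly one line through a general point meets both.
\begin{itemize}
\item In $\CP^n$ take a point and a hyperplane. In $\CP^m\times\CP^m$ take their preimages under the first projection.
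\item In $Gr(2,N)$, where $n=2N-4$, take the planes containing a line $\ell$ and the planes contained in a hyperplane $H\not\supset\ell$. The required line through a plane $P$ is the pencil of planes between $P\cap H$ and $P+\ell$.
\item In $Q^{2k}$ take two disjoint linear subspaces of dimension $k$. A general point of $Q^{2k}$ lies on a unique line of $\CP^{2k+1}$ meeting both. This line has three points on the quadric, so it is contained in it.
\end{itemize}

For a scroll over a curve of genus $g$, let $h=[\omega]$, let $f$ be dual to a fiber, and put $d=\deg E=\int h^n>0$. Take $a=h^{n-1}$ and $b=h-d\cdot f$, so that $a\cup b=0$. Let $A$ be the class of a line in a fiber. These lines are regular, and those through a point sweep out the fiber once. Thus $GW_A(\pt,a,b)=1$. Any class $A'$ of area one with $GW_{A'}(\pt,a,b)\ne0$ has $c_1(A')=n$. Now $c_1(M)=nh+(2-2g-d)f$, and $2-2g-d\ne0$ unless $M=Q^2$, which was treated above. It follows that $f(A')=0$ and $A'=A$.

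The remaining case is $Q^n$ with $n=2k+1$. Let $h$ be the hyperplane class, and let $\ell\in H^{n+1}(Q^n;\Z)$ be dual to a linear subspace $\Pi$ of dimension $k$. Then $h^{k+1}=2\ell$. As $Q^n$ is simply connected, $H_2(Q^n,L;\Z)$ is generated by disks. By integrality, area therefore defines a lift $a\in H^2(Q^n,L;\Z)$ of $h$. Reduce modulo $2$, put $b=h^k$, and let $e_1$ be a lift of $\ell$. By \eqref{lift} we have $a\cup b=0$. The lines through a general point $p$ that meet $\Pi$ sweep out, once, the $k$-dimensional span of $p$ and $\Pi\cap p^\perp$. Hence $GW_A(\pt,h,h^k,\ell)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(i)]
Let $H$ be an ample line bundle with real Chern class $[\omega]$. The bundle $K_M+(n-1)H$ has negative degree on $A$, so it is not nef. By the theorem of Fujita \cite{Fu} and Ionescu \cite{Io}, a polarized manifold with this property is $(\CP^n,\mathcal O(1))$, $(\CP^2,\mathcal O(2))$, $(Q^n,\mathcal O(1))$, or a scroll over a smooth curve. The second contains no curve of area one. If no component of $\Fix(\varrho)$ is closed, Lemma~\ref{relationlemma} and Theorem~\ref{B} show that $W$ is $2$-real uniruled. The converse was noted in Section~\ref{definitions}.

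For optimality, recall that $Q^n\setminus Q^{n-1}$ is symplectomorphic to the open codisk bundle of the round sphere whose boundary Reeb flow has period one; see \cite{Bi}. For $s<1$ let $W$ be the closed codisk bundle with period $s$. It is simply connected, so its embedding is integral. Let $\varrho$ be the anti-symplectic lift of the isometric involution of $S^n$ that fixes only the two poles. Then $\Fix(\varrho)$ consists of two fibers. A chord from one of them to itself has length at least $s$. So invariant planes have energy at least $2s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cross}]
The manifold $K$ is Lagrangian in $Q^n$, $\CP^m\times\CP^m$ or $Gr(2,2m+2)$ respectively. In the last case it is the fixed locus of the quaternionic structure. Since $K$ is simply connected, a Weinstein neighborhood is integrally embedded. After rescaling $\lambda$, the domain embeds exactly into this neighborhood. Now apply Lemmas~\ref{integral} and~\ref{relationlemma} and Theorem~\ref{B}.
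\end{proof}

\subsection{Intersections of quadrics}
For $m\ge1$ give $K=T^m\times S^c$ the product of a flat and a round metric. Let $\varrho_0$ be the anti-symplectic lift to $T^*K$ of $\sigma(\theta,q)=(-\theta,q)$. Its fixed locus is the conormal bundle of $\Fix(\sigma)$.

\begin{lemma}\label{noplanes}
A codisk bundle of $K$ with the involution $\varrho_0$ admits no invariant finite energy plane.
\end{lemma}

\begin{proof}
Let $L$ be the conormal bundle of a component $\{\theta_0\}\times S^c$ of $\Fix(\sigma)$. A chord from $L$ to itself is a geodesic that starts orthogonally to $\{\theta_0\}\times S^c$. Its projection to $T^m$ is a nonconstant geodesic loop at $\theta_0$, hence not contractible. As $L$ projects to the point $\theta_0$, the chord is nontrivial in $\pi_1(T^*K,L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}(ii)]
Put $m=n-c$ and $N=2m+c+1$. For a real $(m+1)\times N$ matrix $B$ let
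$$X_B=\{z\in\C^N: B(z_1^2,\dots,z_N^2)^T=\mathbf 1\},\qquad \mathbf 1=(1,\dots,1)^T .$$
We use complex conjugation as the involution, and the standard $U(N)$-invariant primitive $\lambda$ of the Fubini--Study form on $\C^N\subset\CP^N$. Let $B_0$ be the matrix of the system
$$x_j^2-y_j^2=1\quad(1\le j\le m),\qquad q_0^2+\dots+q_c^2=1 .$$
The points of $X_{B_0}$ with $x_j,q_i\in\R$ and $y_j\in i\R$ form a copy of $K$. On it $\lambda$ vanishes and conjugation acts as $\sigma$. By the equivariant Weinstein theorem, a small codisk bundle $(W_0,\varrho_0)$ of $K$ embeds exactly and equivariantly into $X_{B_0}$.

This embedding persists in $X_B$ for $B$ near $B_0$. Indeed, normal projection maps a compact invariant neighborhood of $W_0$ equivariantly into $X_B$. The pullback $\lambda_1$ of $\lambda$ is anti-invariant and close to the original form $\lambda_0$. For the linear interpolation $\lambda_s$, the vector field given by $\iota_{Y_s}d\lambda_s=-\dot\lambda_s$ is small and invariant. Its flow pulls $\lambda_1$ back to $\lambda_0$, up to an exact form.

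Next we choose $B$. The kernel of $B_0$ contains a nonzero vector with nonnegative entries. So there are matrices arbitrarily near $B_0$ whose kernel contains a vector $s$ with positive entries. This is an open condition among matrices of full rank. We may therefore also assume that all maximal minors of $(\mathbf 1\,|\,B)$ are nonzero. Every nonzero solution of the homogenized equations then has at least $m+2$ nonzero coordinates. Hence the projective closure $M$ of $X_B$ and its hyperplane section $\Sigma$ at infinity are smooth complete intersections.

We have $\dim_\C M=n\ge3$. By the Lefschetz theorem, $M$ is simply connected and $H_2(M;\Z)$ is generated by a class $A$ of area one. It satisfies $A\circ\Sigma=1$, $\rho_*A=-A$ and $c_1(A)=N+1-2(m+1)=c$. Let $S$ be the intersection of $\Sigma$ with a general real linear subspace of codimension $c-2$. The lines in $M$ through a general point are regular \cite[II.3.11]{Ko}. Their points at infinity form a transverse intersection of $m+1$ quadrics and $m+1$ hyperplanes in $\CP^{N-1}$, of dimension $c-2$. Therefore $GW_A(\pt,[S])=2^{m+1}$.

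Let $W=X_B\cap\{|z|\le R\}$ with $R$ large. This is a real Liouville domain that contains $W_0$ in its interior and is a deformation retract of $X_B$. The Gysin sequence of $\Sigma\subset M$ gives $b_1(W)=0$. Every real point $z\in X_B$ is joined to infinity by a real path with coordinates $\pm\sqrt{z_i^2+\tau s_i}$, $\tau\ge0$. So $\Fix(\varrho)$ has no closed component. If $W$ were $\kappa$-real uniruled, then so would be $W_0$, by Corollary~\ref{subdomain}. This contradicts Lemma~\ref{noplanes}.
\end{proof}

\begin{rem}\label{needed}
An annulus around the equator of a sphere of area one, with $\lambda$ vanishing on the equator and with the reflection in a meridian circle, satisfies all assumptions of Theorem~\ref{A} except integrality. Its completion $T^*S^1$ contains no finite energy plane.

To see that equivariance is needed, take $M=Q^3\times T^2$. Use the real structure on $Q^3$ with fixed locus $S^3$, and $(\theta,r)\mapsto(-\theta,r)$ on $T^2$. A Weinstein neighborhood of $S^3\times\{r=0\}$ is integrally embedded by Lemma~\ref{integral}(2). The class $a\in H^4(M;\Z_2)$ dual to $\text{line}\times T^2$ is invariant, and $GW_A(\pt,a)=1$ for the line class $A$. But Lemma~\ref{noplanes} shows that there is no invariant plane.
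\end{rem}

\section{Existence of invariant spheres and of disks}\label{curves}

We first find the curves needed for Theorem~\ref{A}.

\begin{prop}\label{spheres}
Under the assumptions of Theorem~\ref{A}, let $J$ be anti-invariant on $M$ and let $p\in\Fix(\rho)$. Then there is a $J$-holomorphic sphere $u$ in class $A$ with $u(\infty)=p$ and $u(\bar z)=\rho u(z)$.
\end{prop}

\begin{proof}
Call a holomorphic sphere of area one {\bf balanced} if
$$\int_\C z\,u^*\omega=0,\qquad \int_\C|z|\,u^*\omega=1 .$$
Both integrals converge and depend continuously on $u\in C^1(\CP^1,M)$. Each $\Aff(\C)$-orbit contains balanced maps, and these differ by rotations. For every $J'$ we thus obtain a continuous map from $\mathcal M_0(J')$ to the metric space $\mathcal B=C^0(\CP^1,M)/S^1$. We equip $M$ with a $\rho$-invariant metric. The formula $Iu(z)=\rho u(\bar z)$ then defines an isometric involution of $\mathcal B$. It carries $\mathcal M_0(J')$ to $\mathcal M_0(-\rho^*J')$.

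If $[u]\in\mathcal M_0(J)$ is fixed by $I$, then $\rho u(\bar z)=u(e^{i\theta}z)$ for some $\theta$. In this case $z\mapsto u(e^{i\theta/2}z)$ is the required sphere. So suppose that $I$ acts freely on the compact set $\mathcal M_0(J)$. Then there are points $y_0,\dots,y_m\in\mathcal M_0(J)$ such that
$$F\colon\mathcal B\to\R^{m+1},\qquad F(y)=\big(d(y,y_j)-d(y,Iy_j)\big)_{j=0}^m,$$
has no zero on $\mathcal M_0(J)$. Note that $F\circ I=-F$. By compactness, $F$ has no zero on $\mathcal M_0(J')$ for any $J'$ in a neighborhood $\mathcal U$ of $J$.

Consider smooth families $J_s\in\mathcal U$, $s\in S^{m+1}$, with $J_{-s}=-\rho^*J_s$. The constant family $J$ is one. Since $s\neq-s$, such a family can be varied freely near any given $s$. All spheres in class $A$ are simple. Hence the usual transversality argument \cite[Sections 3.2 and 3.4]{MS} shows that, for a generic family,
$$\mathcal P=\bigsqcup_{s\in S^{m+1}}\mathcal M_k(J_s)$$
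is a closed manifold. It carries the free involution $(s,[u,z_1,\dots,z_k])\mapsto(-s,[Iu,\bar z_1,\dots,\bar z_k])$. Let $\eta\in H^1(\mathcal P/\Z_2;\Z_2)$ classify this double cover.

The class $\eta$ is pulled back under the projection $\mathcal P/\Z_2\to\mathbb{RP}^{m+1}$. So $\eta^{m+1}$ is dual to a regular fiber $\mathcal M_k(J_s)$. The evaluation maps descend to maps $\ev_i\colon\mathcal P/\Z_2\to M\times_{\Z_2}S^{m+1}$. If $\tilde a_i$ are extensions of the classes $a_i$, we get
$$\big\langle\eta^{m+1}\cup\ev_1^*\tilde a_1\cup\dots\cup\ev_k^*\tilde a_k,[\mathcal P/\Z_2]\big\rangle=GW_A(\pt,a_1,\dots,a_k)\ne0 .$$
On the other hand, $F/|F|$ is an equivariant map $\mathcal P\to S^m$. So $\eta$ is also pulled back from $\mathbb{RP}^m$, and $\eta^{m+1}=0$. This is a contradiction.
\end{proof}

For Theorem~\ref{B} we use disks. Let $\D$ be the open unit disk. The Lagrangian $L$ extends to a slightly larger Lagrangian without boundary. Holomorphic disks with boundary in the compact set $L$ therefore obey the usual theory. By integrality and $\lambda|_L=0$, their areas are integers. Besides Gromov compactness \cite{Fr} we need two standard results.

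First, by Lazzarini's decomposition theorem \cite{La}, the class of a nonconstant disk that is not simple is a sum of at least two classes of nonconstant holomorphic disks. So disks of area one are simple.

Second, we use gluing at an interior node; see \cite[Section 7.1]{FOOO} and \cite[Chapter 10]{MS}. Consider a regular disk and a regular sphere joined at such a node, with marked points that make the domain stable. Suppose that the matching condition and the constraints at the marked points cut out this configuration transversally as an isolated point. Then for each small nonzero gluing parameter there is exactly one nearby smooth disk satisfying the constraints, and it depends continuously on the parameter. If $L$ is spin, the spaces of disks are oriented, and gluing respects these orientations and the complex orientation for spheres \cite[Chapter 8]{FOOO}.

\begin{prop}\label{disks}
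Under the assumptions of Theorem~\ref{B}, let $J$ be any compatible almost complex structure on $M$ and let $p\in L\setminus\partial L$. Then there is a $J$-holomorphic disk $u\colon(\overline\D,\partial\D)\to(M,L)$ of area one such that $u(1)=p$ and $u(\partial\D)\cap\partial L\neq\emptyset$.
\end{prop}

\begin{proof}
Suppose not. Then there is no such disk for any pair $(J',p')$ near $(J,p)$ either. Indeed, a Gromov limit of such disks has exactly one nonconstant component. Its boundary joins $p$ to $\partial L$, so this component is a disk of the excluded kind.

We may thus assume that $J$ is generic, so that disks and spheres of area one are regular and the evaluation map for spheres is transverse to $L$. After moving $p$ in $L$, it is a regular value of the evaluation maps for spheres and for disks at $1$. Let $\beta\in H_2(M,L;\Z)$ be the image of $A$ and put $c=c_1(A)$. The Maslov index of $\beta$ is $2c$. Let $\mathcal N$ be the space of parametrized disks in class $\beta$ with $u(1)=p$. Their boundaries avoid $\partial L$, so $\mathcal N$ is a manifold without boundary, of dimension $2c$. In this proof $\mathcal M_j$ denotes the union of the spaces $\mathcal M_j(J)$ over all sphere classes that map to $\beta$.

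\smallskip\noindent{\bf Step 1: Compactness.}
Let $u_\nu\in\mathcal N$ be a sequence for which $u_\nu(0)$ stays in a compact subset of $M\setminus L$. If the gradients are bounded, a subsequence converges in $\mathcal N$. Otherwise a subsequence develops a bubble, which takes up all the area. Away from the single bubble point, $u_\nu$ then converges to a constant in $L$. The condition on $u_\nu(0)$ forces the bubble point to be $0$. So the constant is $p$, and the bubble is a sphere $v$ with $v(\infty)=p$ whose class maps to $\beta$. No energy remains in the neck. Therefore any points $z_\nu$ for which $u_\nu(z_\nu)$ stays away from $p$ converge, after rescaling and passing to a subsequence, to a point of $\C$ on the bubble.

\smallskip\noindent{\bf Step 2: A one-dimensional moduli space.}
Regard the $b_i$ as classes in $H^*(M,p)$, and put $\xi=\sum_i a_i\times b_i\times e_1\times\dots\times e_k$. We may keep only its part of degree $2c+2k=\dim\mathcal M_{k+2}$. By duality, $\xi$ corresponds to a homology class of the open manifold
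$$P=(M\setminus L)\times(M\setminus\{p\})\times(M\setminus L)^k .$$
By Thom's theorem this class is represented by a smooth map $f\colon Z\to P$ from a closed manifold. Over $\Q$ we first pass to a multiple, and $Z$ is oriented. Define
\begin{align*}
\mathcal E&\colon\mathcal N\times[0,1)\times\D^k\to M^{k+2},& \mathcal E(u,r,z)&=(u(0),u(r),u(z_1),\dots,u(z_k)),\\
\Delta&\colon(M\setminus L)^{k+1}\to P,&\Delta(x_0,\dots,x_k)&=(x_0,x_0,x_1,\dots,x_k).
\end{align*}
Choose $f$ transverse to $\mathcal E$, to $\mathcal E|_{r=0}$, to $\Delta$, to $\ev\colon\mathcal M_{k+2}\to M^{k+2}$, and to the restrictions of $\ev$ to the loci where two marked points coincide. The fiber product $\mathcal K$ of $\mathcal E$ and $f$ is a one-dimensional manifold with boundary at $r=0$.

The fiber product $\mathcal K_\infty$ of $\ev$ and $f$ is finite, and its count is the second sum in \eqref{relation}. Its elements have distinct marked points, none equal to $\infty$. We normalize the first two to be $0$ and $1$.

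Consider a sequence in $\mathcal K$. If there is no bubbling, then $r$ stays away from $1$, because $u(r)$ stays away from $p$. Likewise the $z_j$ stay away from $\partial\D$, because the $u(z_j)$ stay away from $L$. So a subsequence converges in $\mathcal K$. If there is bubbling, Step 1 shows that $r\to0$ and that the limit is an element of $\mathcal K_\infty$ attached to the constant disk at $p$.

Conversely, each of these nodal configurations is regular and transversally cut out. Gluing produces disks whose first two interior marked points are $0$ and the gluing parameter, and whose boundary marked point is $1$. Taking the parameter real and positive gives exactly one end of $\mathcal K$. Hence
\begin{equation}\label{count}
\#\partial\mathcal K=\pm\#\mathcal K_\infty\neq0 .
\end{equation}

\smallskip\noindent{\bf Step 3: The boundary count vanishes.}
The map $\Delta$ is a proper embedding, so $Z'=f^{-1}(\operatorname{im}\Delta)$ is a closed manifold. It maps to $(M\setminus L)^{k+1}$ and is dual there to $(\sum_ia_i\cup b_i)\times e_1\times\dots\times e_k=0$. It therefore bounds a smooth singular chain $Y$ in $(M\setminus L)^{k+1}$.

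The number $\#\partial\mathcal K$ is, up to sign, the intersection number of $Z'$ with
$$\mathcal E_0\colon\mathcal N\times\D^k\to M^{k+1},\qquad \mathcal E_0(u,z)=(u(0),u(z_1),\dots,u(z_k)).$$
By Step 1, the limit set of $\mathcal E_0$ inside $(M\setminus L)^{k+1}$ lies in $\ev(\mathcal M_{k+1})$. The dimension of $\mathcal M_{k+1}$ is two less than that of $\mathcal N\times\D^k$. So in general position $Y$ misses the limit set, and its fiber product with $\mathcal E_0$ is a compact one-chain with boundary $\pm\partial\mathcal K$. Thus $\#\partial\mathcal K=0$, which contradicts \eqref{count}.
\end{proof}

\section{The proofs}\label{proof}

It remains to cut the curves of Section~\ref{curves} down to disks in $W$ and to stretch these to planes. Integrality makes the first step possible.

\begin{lemma}\label{oneend}
Let $W\subset M$ be integral, and let $J$ be SFT-like on $[-1,0]\times\partial W$. Let $u\colon G\to M$ be a $J$-holomorphic curve of area one. Assume that either $G=\CP^1$, or $G=\overline\D$ and $u(\partial G)$ lies in $L$ and meets $\partial L$. Let $-\epsilon\in(-1,0)$ be a regular value of $t\circ u$ and of $t\circ u|_{\partial G}$. Let $C$ be a component of $u^{-1}(W_{-\epsilon})$, which in the second case is assumed to meet $\partial G$. Then $C$ is a disk. In the second case its boundary consists of one arc of $\partial G$ and one arc mapped to $\partial W_{-\epsilon}$.
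\end{lemma}

\begin{proof}
Let $\Gamma=C\cap u^{-1}(\partial W_{-\epsilon})$, oriented as part of $\partial C$. It is a finite union of circles and properly embedded arcs. Since $\alpha=-dt\circ J$, the form $u^*\lambda$ is positive along $\Gamma$.

Each component $\gamma$ of $\Gamma$ cuts off a disk $D_\gamma\subset G$ on the side away from $C$. These disks are disjoint and together with $C$ they cover $G$. The boundary of $D_\gamma$ consists of $\gamma$ and possibly an arc of $\partial G$, on which $u^*\lambda$ vanishes. So $D_\gamma$ has relative area
$$\int_{D_\gamma}u^*\omega+\int_\gamma u^*\lambda>0,$$
and this is an integer. By Stokes' theorem $\int_\Gamma u^*\lambda=\int_Cu^*\omega$. The relative areas therefore add up to $\int_Gu^*\omega=1$, and $\Gamma$ has exactly one component. In the second case $C$ meets $\partial G$ without containing it, so this component is an arc.
\end{proof}

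The second step requires no nondegeneracy of the Reeb flow.

\begin{prop}\label{stretch}
Let $L$ be a component of $\Fix(\varrho)\subset W$. Suppose that for each anti-invariant $J$ on $W$ that is SFT-like on $[-1,0]\times\partial W$, each $p\in L\cap W_{-1}$, and arbitrarily small $\epsilon>0$, there is a proper invariant $J$-holomorphic map $\D\to\Int W_{-\epsilon}$ through $p$ of area at most $\kappa$. Then, for each anti-invariant SFT-like $J$ on $V$, an invariant finite energy plane of energy at most $\kappa$ passes through every point of $\widehat L$.
\end{prop}

\begin{proof}
Fix $J$ on $V$ and $p\in\widehat L$. For large $T$, apply the assumption to $(\varphi^T)^*J$ and $\varphi^{-T}(p)$, and push the disk forward by $\varphi^T$. This gives proper invariant $J$-holomorphic maps $w_\nu\colon\D\to\Int W_{T_\nu}$ through $p$ of area at most $e^{T_\nu}\kappa_\nu$, where $T_\nu\to\infty$ and $\kappa_\nu\to\kappa$. For a regular value $T\in(0,T_\nu)$ of $t\circ w_\nu$, Stokes' theorem gives
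$$\int_{w_\nu^{-1}(W_T)}w_\nu^*d\lambda_\phi=\phi(T)e^{-T}\int_{w_\nu^{-1}(W_T)}w_\nu^*d\lambda .$$
Letting $T\to T_\nu$, we find $E(w_\nu)\le\kappa_\nu$.

Choose a smooth convex function $\chi$ on $[0,\infty)$ that vanishes near $0$ and has $\chi'=1$ on $[1,\infty)$. Let $H\colon V\to[0,\infty)$ equal $\chi(t)$ on the end and $0$ on $W$. Then $-dH\circ J=\lambda_{\chi'}$. So $H\circ w_\nu$ is subharmonic, and its Laplacian has total mass at most $\kappa_\nu$.

Fix $b>H(p)$. For large $\nu$ there is $s_\nu\in(0,1)$ with $\max_{|z|\le s_\nu}H\circ w_\nu=b$. Put $v_\nu(z)=w_\nu(s_\nu z)$, and let $m_\nu(R)$ be the mean of $H\circ v_\nu$ on the circle of radius $R$. The mass bound gives $Rm_\nu'(R)\le\kappa_\nu/2\pi$, and hence
$$m_\nu(R)\le b+\frac{\kappa_\nu}{2\pi}\log R\qquad(1\le R<1/s_\nu).$$
By properness, $m_\nu(R)\to\chi(T_\nu)$ as $R\to1/s_\nu$. It follows that $s_\nu\to0$.

Since $H\circ v_\nu$ is nonnegative and subharmonic, the Poisson formula gives $H\circ v_\nu\le3m_\nu(2R)$ on $\{|z|\le R\}$. The maps $v_\nu$ thus send each compact set into a fixed $W_T$. Their areas on it are at most $e^{T+1}\kappa_\nu$, as we see by taking $\phi=e^{t-T-1}$ on $[0,T]$. There are no nonconstant holomorphic spheres in $V$, so the gradients are locally bounded. A subsequence converges in $C^\infty_{loc}$ to an invariant plane $w$ with $w(0)=p$ and $E(w)\le\kappa$. It is not constant, because $\max_{|z|\le1}H\circ w=b>H(p)$.
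\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $J$ and $p$ be as in the assumption of Proposition~\ref{stretch}. Extend $J$ anti-invariantly to $M$, and let $u$ be the sphere given by Proposition~\ref{spheres}. For almost every $\epsilon$, Lemma~\ref{oneend} shows that the component $C$ of $u^{-1}(W_{-\epsilon})$ containing $\infty$ is a disk. It is invariant under conjugation. After a rotation, a Riemann map $(\D,0)\to(\Int C,\infty)$ commutes with conjugation. Its composition with $u$ is a proper invariant disk through $p$ of area at most $1$. Proposition~\ref{stretch} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Again take $J$ and $p$ as in Proposition~\ref{stretch}, but now extend $J$ to $M$ arbitrarily. Let $u$ be the disk given by Proposition~\ref{disks}. For almost every $\epsilon$, Lemma~\ref{oneend} applies to the component $C$ of $u^{-1}(W_{-\epsilon})$ containing $1$. Identify $C$ conformally with the upper half of $\overline\D$, so that $C\cap\partial\D$ corresponds to $[-1,1]$ and $1$ corresponds to $0$. The image of $C$ lies in $W$, where $\varrho$ is defined and $J$ is anti-invariant. Reflection in $\varrho$ therefore extends $u|_C$ to a proper invariant holomorphic map $\D\to\Int W_{-\epsilon}$ through $p$. Its area is at most $2$, and Proposition~\ref{stretch} applies.
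\end{proof}

The same construction yields a real version of \cite[Theorem 2.2]{McL}, which we used in Section~\ref{examples}.

\begin{cor}\label{subdomain}
Let $(W',\lambda',\varrho')$ be a real Liouville domain with an exact equivariant codimension zero embedding into $\Int W$. If $W$ is $\kappa$-real uniruled, then so is $W'$.
\end{cor}

\begin{proof}
Take $J$ and $p$ on $W'$ as in Proposition~\ref{stretch}. Extend $J$ to an anti-invariant SFT-like structure on $V$, and let $w$ be an invariant plane through $p$ with $E(w)\le\kappa$. For almost every $\epsilon$, the component $C$ of $w^{-1}(W'_{-\epsilon})$ containing $0$ is a smooth domain. It is compact because $w$ is proper.

Suppose that $\C\setminus C$ had a bounded component $D$. As in Lemma~\ref{oneend}, the number $\int_Dw^*d\lambda-\int_{\partial D}w^*\lambda'$ would be positive. But it vanishes, since $\lambda-\lambda'$ is exact on $W'$. So $C$ is a disk, and it is invariant under conjugation. Taking $\phi\equiv1$ shows that its area is at most $E(w)$. Now parametrize $C$ as in the proof of Theorem~\ref{A} and apply Proposition~\ref{stretch} to $W'$.
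\end{proof}

\end{document}
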